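\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\Zee{\mathbb{Z}}
\def\Cee{\mathbb{C}}
\def\Pee{\mathbb{P}}
\def\scrO{\mathcal{O}}
\def\Hom{\operatorname{Hom}}
\def\Div{\operatorname{div}}
\def\pa{\partial}

\title{Quintic surfaces and I-surfaces with the same periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Donagi, the period map for quintic surfaces in $\Pee^3$ is generically injective. We show that it is not injective on the moduli space of minimal surfaces. There is a two-parameter family of quintics with rational double points whose general members fall into sets of four, with minimal resolutions that are pairwise non-isomorphic and have the same periods. The Hodge isometries are integral, preserve the polarization and come from parallel transport, and infinitesimal Torelli holds for all of these surfaces. For I-surfaces (minimal surfaces with $K^2=1$ and $p_g=2$) we show that the period map has a fiber of positive dimension. Infinitesimal Torelli fails for an I-surface exactly when the deformations of its canonical model are not versal for the singular points, and the least number of $(-2)$-curves for which this happens is $24$.
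\end{abstract}

\maketitle

\section*{Introduction}

The Torelli problem, posed in general by Griffiths \cite{Griffiths}, asks whether a polarized variety is determined among its deformations by its periods. For $K3$ surfaces the answer is yes, whether or not the polarization contracts $(-2)$-curves. For surfaces of general type with $p_g=1$ there are the counterexamples of Chakiris \cite{Chakiris}, Catanese \cite{Catanese} and Todorov \cite{Todorov}, and Bauer--Catanese \cite{BC} found surfaces with large $p_g$ violating infinitesimal Torelli. The known results on hypersurfaces of general type have all pointed in the positive direction. Donagi \cite{Donagi} proved that the period map is generically injective for most degrees and dimensions, including quintic surfaces. Infinitesimal Torelli theorems have been extended to many hypersurfaces with simple singularities by Eyssidieux--M\'egy \cite{EM}, and Kim--Tenie \cite{KT} recently extended Donagi's theorem to hypersurfaces with one node.

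The main purpose of this paper is to show that global Torelli is nevertheless false for quintic surfaces, the first case after the quartics. We work on the moduli space of minimal surfaces, described for quintics by Horikawa \cite{Horikawa}, so canonical models may have rational double points. The minimal resolution of a quintic with such singularities is a deformation of a smooth quintic \cite{Brieskorn}. We compare periods in the following strong sense.

\begin{definition}
Two minimal surfaces of general type $S$ and $S'$ \textsl{have the same periods} if they are fibers of a smooth family of such surfaces, and parallel transport along some path in the base is an isomorphism of Hodge structures $H^2(S;\Zee)\to H^2(S';\Zee)$.
\end{definition}

Such an isomorphism preserves the cup product and the canonical class. Thus $S$ and $S'$ define the same point in the quotient of the period domain by the monodromy group, and not merely in its quotient by the full isometry group.

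Consider the plane quartic with three cusps defined by
$$Q=x^2y^2-4z(x^3+y^3)+18xyz^2-27z^4.$$
If $\ell$ is a linear form whose zero set meets this curve in four distinct points, then the quintic surface
$$w^5=\ell(x,y,z)\,Q(x,y,z)$$
has three singular points of type $E_8$ and four of type $A_4$. Let $S_\ell$ be its minimal resolution.

\begin{theorem}\label{main}
With this notation:
\begin{enumerate}
\item[\rm(i)] For general $\ell$, there are lines $\ell=\ell_1,\ell_2,\ell_3,\ell_4$ such that the surfaces $S_{\ell_i}$ are pairwise non-isomorphic and have the same periods.
\item[\rm(ii)] The minimal resolutions of
$$w^5=(x+y-5z)\,Q \qquad\text{and}\qquad w^5=(2x+2y-3z)\,Q$$
are not isomorphic and have the same periods.
\item[\rm(iii)] Infinitesimal Torelli holds for every $S_\ell$.
\end{enumerate}
\end{theorem}

By (iii), the failure is a global one. To my knowledge, these are the first counterexamples to the polarized integral Torelli theorem among the deformations of a hypersurface of general type in projective space.

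Our second class of examples consists of \textsl{I-surfaces}, the minimal surfaces of general type with $K^2=1$ and $p_g=2$. Their canonical models, and also their Gorenstein stable degenerations, are hypersurfaces of degree $10$ in the smooth locus of $\Pee(1,1,2,5)$ \cite{FPR}. Infinitesimal Torelli is known when $K$ is ample \cite{Usui}, and Pearlstein--Zhang \cite{PZ} proved a generic Torelli theorem for a subfamily of bidouble covers. Here even local Torelli turns out to be false.

\begin{theorem}\label{Imain}
For $\lambda\in\Cee-\{0,1\}$, let $S_\lambda$ be the minimal resolution of
$$z^2=y^5+x_0^3x_1^3(x_0-x_1)^3(x_0-\lambda x_1).$$
The I-surfaces $S_\lambda$ all have the same periods, and each is isomorphic to $S_{\lambda'}$ for at most six values of $\lambda'$.
\end{theorem}

This example is tied to a question of Friedman and Griffiths \cite{FG}, which was the starting point of this work. With applications to the period map in view, they showed in most cases that the deformations of an I-surface with simple elliptic or cusp singularities are versal for those singularities. They excluded rational double points, suggested that versality should extend to them, and asked for a more uniform method. The next result shows that versality for rational double points is the same problem as infinitesimal Torelli, and finds the point at which both break down.

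\begin{theorem}\label{Iversal}
Let $Y$ be a normal hypersurface of degree $10$ in the smooth locus of $\Pee(1,1,2,5)$, and let $\tau$ be the sum of the Tjurina numbers of its singular points.
\begin{enumerate}
\item[\rm(i)] If $\tau\le 23$, then the deformations of $Y$ are versal for all of its singular points.
\item[\rm(ii)] If $Y$ has only rational double points, then this versality holds if and only if infinitesimal Torelli holds for the minimal resolution of $Y$.
\item[\rm(iii)] Both properties fail for the surfaces of Theorem~\ref{Imain}, which have $\tau=24$.
\end{enumerate}
\end{theorem}

All of our counterexamples contain $(-2)$-curves, and the proofs depend on this. We do not decide whether the period map is injective on the open set of smooth quintics, or on that of I-surfaces with $K$ ample.

The idea behind Theorem~\ref{main} is as follows. As in the work of Carlson--Toledo on cyclic covers \cite{CT}, we decompose $H^2(S_\ell)$ into eigenspaces. Because there are forty $(-2)$-curves, the Hodge structure is determined by the periods of a single $2$-form. We show that these double integrals are linear combinations of single integrals $\int g(t)^{-2/5}\,dt$, where $g$ is a quartic polynomial attached to $\ell$. The map $\ell\mapsto g$ is not injective, and all of its branching has order $3$, whereas the local monodromy of the single integrals has order $10$. Since $3$ and $10$ are coprime, one can pass from any sheet to any other without changing the integrals. The reduction to single integrals was suggested by Shintani's formula for the Fourier transform of a power of the discriminant of a binary cubic \cite{Shintani}, although we prove it directly. Branched period maps for hypergeometric integrals appear in the work of Mostow \cite{Mostow} and Sauter \cite{Sauter}. Theorem~\ref{Imain} is an analogue of Kloosterman's examples of elliptic surfaces with constant $j$-invariant \cite{Kloosterman}. The proof of Theorem~\ref{Iversal} adapts the method of Jacobian syzygies of du Plessis--Wall \cite{dPW} (see also \cite{Dimca}) and the Koszul argument of \cite{LPW}.

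Section~\ref{section1} contains two general facts about surfaces with rational double points. In Section~\ref{section2} we construct the map $\ell\mapsto g$ and find its branching. Section~\ref{section3} compares the two kinds of integrals. Theorem~\ref{main} is proved in Section~\ref{section4}, and the results on I-surfaces in Section~\ref{section5}.

\subsection*{Notation and conventions}
We work over $\Cee$ and set $\zeta=e^{2\pi i/5}$. The tangent sheaf of a normal surface $Y$ is denoted by $T_Y$. \textsl{Infinitesimal Torelli holds} for a smooth surface $S$ if the differential of the period map,
$$H^1(S;T_S)\to\Hom(H^0(S;K_S),H^1(S;\Omega^1_S)),$$
is injective. As in \cite{FG}, the deformations of $Y$ are \textsl{versal for its singular points} if the map $\mathbb{T}^1_Y\to H^0(Y;T^1_Y)$ from global to local first order deformations is surjective.

\section{Preliminary results on canonical models}\label{section1}

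In this section $S$ is a minimal surface of general type, $\pi\colon S\to Y$ is the morphism to its canonical model, and $\mu$ is the number of curves contracted by $\pi$. We write $\scrO_Y(1)=\omega_Y$.

\subsection{Automorphisms of order five}\label{orderfive}
Let $\sigma$ be an automorphism of $Y$ of order $5$ which fixes every singular point. It lifts to $S$. Let $W_k\subseteq H^2(S;\Cee)$ be the eigenspace on which $\sigma^*$ acts by $\zeta^k$.

\begin{lemma}\label{eigen}
Every curve contracted by $\pi$ is stable under $\sigma$, and
$$\dim W_k\le \tfrac14(b_2(S)-\mu-1)\qquad\text{for } 1\le k\le4.$$
\end{lemma}
\begin{proof}
A connected Dynkin diagram has no automorphism of order $5$, which gives the first statement. The contracted curves and $K_S$ are then $\mu+1$ independent classes in $W_0$. The spaces $W_1,\dots,W_4$ are Galois conjugate, so they have the same dimension.
\end{proof}

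We apply this to families of pairs $(Y,\sigma)$ over a smooth base in which the surfaces are analytically locally trivial near their singular points. The minimal resolutions then form a smooth family on which $\sigma$ acts, and so parallel transport preserves each $W_k$.

\subsection{The differential of the period map}
We have $\pi_*T_S=T_Y$ by \cite{BW}. Under the isomorphism $\Omega^1_S\cong T_S\otimes K_S$, contraction with a $2$-form becomes multiplication by a section of $K_S$.

\begin{lemma}\label{criterion}
Suppose that some section of $\scrO_Y(1)$ vanishes at no singular point of $Y$, and that multiplication by some section $w$ of $\scrO_Y(1)$ is an injection $H^1(Y;T_Y)\to H^1(Y;T_Y(1))$. Then infinitesimal Torelli holds for $S$.
\end{lemma}
\begin{proof}
The Leray spectral sequence gives exact sequences
$$0\to H^1(Y;T_Y(k))\to H^1(S;T_S\otimes K_S^{\otimes k})\to H^0(Y;(R^1\pi_*T_S)(k)),$$
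compatible with multiplication by sections of $\scrO_Y(1)$. Suppose that $\xi\in H^1(S;T_S)$ is killed by all such sections. The sheaf $R^1\pi_*T_S$ is supported at the singular points, so by the first hypothesis $\xi\in H^1(Y;T_Y)$. By the second, $\xi=0$.
\end{proof}

\section{Geometry of the tricuspidal quartic}\label{section2}

\subsection{Pencils of binary cubics}
Let $V$ be the space of binary cubics. We write $v=(v_0,v_1,v_2,v_3)$ for $v_0T^3+v_1T^2+v_2T+v_3$ and take roots in $\Pee^1$. The discriminant
$$\Delta(v)=v_1^2v_2^2-4v_0v_2^3-4v_1^3v_3+18v_0v_1v_2v_3-27v_0^2v_3^2$$
and the symplectic form
$$\langle v,v'\rangle=v_0v_3'-v_3v_0'-\tfrac13(v_1v_2'-v_2v_1')$$
are invariant under $SL_2$, and $\langle v,(T-r)^3\rangle=-v(r)$. Call a pencil $\Pi\subseteq V$ \textsl{simple} if $\Delta$ has exactly four distinct zeros on $\Pee(\Pi)$.

\begin{lemma}\label{simple}
A pencil $\Pi$ is simple if and only if it has no base point and contains no cube. In particular, $\Pi$ is simple if and only if $\Pi^\perp$ is simple.
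\end{lemma}
\begin{proof}
Suppose that $\Pi$ has a base point, which we may take to be $r\ne\infty$. Its members have the form $(T-r)q$, with discriminant $q(r)^2\operatorname{disc}(q)$, so $\Pi$ is not simple. A pencil without base points defines a map $\Pee^1\to\Pee(\Pi)$ of degree $3$, branched over the zeros of $\Delta$. By the Riemann--Hurwitz formula, there are four of these exactly when no member is a cube. Finally, $\Pi$ has a base point if and only if $\Pi^\perp$ contains a cube.
\end{proof}

For $p=(a,b,c)\in\Cee^3$, set
$$e=(1,0,0,1),\qquad \eta_p=(c,-3b,3a,-c),\qquad \ell_p=ax+by+2cz.$$
The space $e^\perp$ consists of the cubics $v=(z,x,y,z)$, and for these
$$\Delta(v)=Q(x,y,z),\qquad \langle\eta_p,v\rangle=\ell_p(x,y,z).$$
Thus, for $p\neq0$, the line $\ell_p=0$ is the pencil orthogonal to the one spanned by $e$ and $\eta_p$. The curve $Q=0$ is the classical deltoid. It is parametrized by the cubics $(T+r)^2(T+r^{-2})$, and its singularities are three ordinary cusps, at the non-collinear points $(3r:3r^2:1)$ with $r^3=1$.

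Define $h\colon\Cee^3\to\Cee^3$ by $h(p)=(A,B,C)$, where
$$A=3ab-c^2,\qquad B=a^3-b^3,\qquad C=c(a^3+b^3)-3a^2b^2.$$
For $m=(A,B,C)$, let $g_m(t)=(t^2+A)^2+4Bt+4C$. This identifies the target of $h$ with the space of monic quartic polynomials having no cubic term. Expanding the discriminant gives
\begin{equation}\label{disc}
\Delta(te+\eta_p)=-27\,g_{h(p)}(t).
\end{equation}

\begin{definition}
Let $M\subseteq\Cee^3$ be the set of $m$ such that $g_m$ has distinct roots, and let $U=h^{-1}(M)$. A \textsl{meridian} is a loop in $M$ conjugate to a small positive circle about a smooth point of the irreducible hypersurface $\Cee^3-M$.
\end{definition}

By Lemma~\ref{simple} and \eqref{disc}, $p\in U$ if and only if $\ell_p=0$ is a line meeting $Q=0$ in four distinct points. The meridians form a single conjugacy class in $\pi_1(M)$, and they generate this group.

\subsection{A covering of degree $24$}

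\begin{proposition}\label{cover}
The map $h\colon U\to M$ is a connected unramified covering of degree $24$. The cube of every meridian acts trivially on its fiber.
\end{proposition}
\begin{proof}
Suppose that $h(p)=0$. Then $c^2=3ab$, $a^3=b^3$ and $2ca^3=3a^2b^2$. Squaring the last equation and using the first two gives $12a^4b^4=9a^4b^4$, and hence $p=0$. Since $A,B,C$ are homogeneous, $h$ is finite of degree $2\cdot3\cdot4=24$. Its Jacobian determinant is
$$\det\begin{pmatrix}3b&3a&-2c\\ 3a^2&-3b^2&0\\ 3ca^2-6ab^2&3cb^2-6a^2b&a^3+b^3\end{pmatrix}=-9(a^3+b^3-2abc)^2.$$
The polynomial $R=a^3+b^3-2abc$ is irreducible. So $h$ has ramification index $3$ along $R=0$ and is unramified elsewhere.

The multiples of the points $p=(2r^2,2r,r^3+1)$ are dense in $R=0$. For such a point and $v=(z,x,y,z)$ we have $\ell_p(x,y,z)=2v(r)$, so the pencil $\ell_p=0$ has a base point and $p\notin U$. Hence $R=0$ is disjoint from $U$, and $U\to M$ is a covering. It is connected because $U$ is Zariski open in $\Cee^3$. The cycles of a meridian on the fiber have as lengths the ramification indices of $h$ over $\Cee^3-M$, and these are $1$ or $3$.
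\end{proof}

\begin{corollary}\label{transitive}
The subgroup $N\subseteq\pi_1(M,m)$ generated by the tenth powers of the meridians acts transitively on $h^{-1}(m)$.
\end{corollary}
\begin{proof}
A meridian and its tenth power induce the same permutation. So $N$ has the same orbits as $\pi_1(M,m)$.
\end{proof}

\subsection{The quintic surfaces}
For $p\in U$, let $Y_p\subseteq\Pee^3$ be the surface $w^5=\ell_pQ$. Its singularities lie over the three cusps and four nodes of the curve $\ell_pQ=0$. They have local equations $w^5=u^2+v^3$ and $w^5=uv$, in coordinates which can be chosen to vary holomorphically with $p$. The minimal resolutions $S_p$ thus form a smooth family over $U$, with $b_2(S_p)=53$. The automorphism $\sigma\colon w\mapsto\zeta w$ fixes every singular point. Set
$$\Omega=x\,dy\wedge dz-y\,dx\wedge dz+z\,dx\wedge dy,\qquad \omega_p=\Omega/w^3.$$

\begin{lemma}\label{hodge}
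We have $\omega_p\in W_2$ and $H^{2,0}(S_p)=W_1\oplus\Cee\,\omega_p$.
\end{lemma}
\begin{proof}
By adjunction, $x\Omega/w^4$, $y\Omega/w^4$, $z\Omega/w^4$ and $\omega_p$ form a basis of $H^{2,0}(S_p)$. The first three lie in $W_1$ and the last lies in $W_2$. By Lemma~\ref{eigen}, $\dim W_1\le\frac14(53-40-1)=3$.
\end{proof}

Let $G=\Cee^*\times\mathfrak{S}_3$ act on $\Cee^3$ through the scalars and the two maps $(a,b,c)\mapsto(b,a,c)$ and $(a,b,c)\mapsto(\varepsilon a,\varepsilon^2b,c)$, where $\varepsilon=e^{2\pi i/3}$.

\begin{lemma}\label{isom}
The surfaces $S_p$ and $S_{p'}$ are isomorphic if and only if $p'\in G\cdot p$.
\end{lemma}
\begin{proof}
A projective automorphism of the curve $Q=0$ is determined by its action on the normalization $\Pee^1$, hence by the way it permutes the three cusps. So these automorphisms form the group $\mathfrak{S}_3$ generated by $(x,y,z)\mapsto(y,x,z)$ and $(x,y,z)\mapsto(\varepsilon x,\varepsilon^2y,z)$.

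An isomorphism $S_p\cong S_{p'}$ induces a projective equivalence of the canonical models $Y_p$ and $Y_{p'}$. It preserves the plane $w=0$, which is spanned by the singular points. On this plane it takes the curve $\ell_pQ=0$ to the curve $\ell_{p'}Q=0$, so it preserves the quartic and takes one line to the other. Thus $p'\in G\cdot p$. The converse is clear, since scalars can be absorbed in $w$.
\end{proof}

\section{Reduction of the periods to single integrals}\label{section3}

\subsection{A system of differential equations}
Consider the operators
\begin{align*}
L_0&=2b\,\pa_a^2+2a\,\pa_b^2+2c\,\pa_a\pa_b+\tfrac32a\,\pa_a\pa_c+\tfrac32b\,\pa_b\pa_c+3\,\pa_c,\\
L_1&=-a\,\pa_a^2+b\,\pa_a\pa_b+3c\,\pa_a\pa_c+6a\,\pa_b\pa_c+\tfrac92b\,\pa_c^2+2\,\pa_a,\\
L_2&=-b\,\pa_b^2+a\,\pa_a\pa_b+3c\,\pa_b\pa_c+6b\,\pa_a\pa_c+\tfrac92a\,\pa_c^2+2\,\pa_b.
\end{align*}
Let $\mathcal{F}$ be the sheaf of holomorphic functions $f$ on $U$ satisfying
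\begin{equation}\label{system}
(a\pa_a+b\pa_b+c\pa_c)f=-\tfrac35f,\qquad L_0f=L_1f=L_2f=0.
\end{equation}
The point $p_0=(1,0,0)$ lies in $U$, since $g_{h(p_0)}=t^4+4t$.

\begin{lemma}\label{rank}
The stalk of $\mathcal{F}$ at $p_0$ has dimension at most $3$.
\end{lemma}
\begin{proof}
At $p_0$, the three partial derivatives of the first equation in \eqref{system} have principal parts $\pa_a^2$, $\pa_a\pa_b$, $\pa_a\pa_c$. Modulo these, $L_0$, $L_1$, $L_2$ have principal parts $2\pa_b^2$, $6\pa_b\pa_c$, $\frac92\pa_c^2$. So near $p_0$ all second derivatives of a solution are holomorphic linear combinations of the solution and its first derivatives. A solution is therefore determined by its $1$-jet at $p_0$, and this jet satisfies $\pa_af=-\frac35f$.
\end{proof}

\subsection{The single integrals}
For $m\in M$, let $\Sigma_m$ be the curve $\{(t,s): s^5=g_m(t),\ s\ne0\}$. These curves form a topological fiber bundle over $M$. Let $\mathcal{J}\subseteq\scrO_M$ be the local system of functions which are locally of the form
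$$m\mapsto\int_\gamma\frac{dt}{s^2}=\int_\gamma g_m(t)^{-2/5}\,dt,$$
where $\gamma\in H_1(\Sigma_m;\Cee)$ is a flat family of classes. These are the hypergeometric integrals of \cite{DM} with five weights equal to $\frac25$.

\begin{lemma}\label{single}
If $J$ is a local section of $\mathcal{J}$, then $J\circ h$ satisfies \eqref{system}.
\end{lemma}
\begin{proof}
Locally the integral is taken over a fixed compact contour in the $t$-plane. For $(u,v)\in V\times V$ near $(e,\eta_p)$, set
$$\Psi(u,v)=\int_\gamma\Delta(tu+v)^{-2/5}\,dt,\qquad f(v)=\Psi(e,v).$$
By \eqref{disc}, $J\circ h$ is a constant multiple of $p\mapsto f(\eta_p)$. Translating and rescaling $t$ shows that $f$ is constant in the direction of $e$ and homogeneous of degree $-\frac35$. In particular, $f$ is a function of
$$a=\tfrac13v_2,\qquad b=-\tfrac13v_1,\qquad c=\tfrac12(v_0-v_3),$$
and it satisfies the first equation in \eqref{system}.

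For $\alpha\in V$, let $\pa^u_\alpha$ and $\pa^v_\alpha$ be the derivatives in the direction $\alpha$ in the two factors. Differentiating under the integral sign,
$$\pa^u_\alpha\pa^v_\beta\Psi=\int_\gamma t\,(\pa_\alpha\pa_\beta\Delta^{-2/5})(tu+v)\,dt,$$
which is symmetric in $\alpha$ and $\beta$. (This is John's equation \cite{John}.) For $\rho\in\mathfrak{sl}_2$, let $D_\rho$ be the vector field $v\mapsto\rho v$ on $V$. The invariance of $\Delta$ gives $D_\rho f=-\pa^u_{\rho e}\Psi(e,\cdot)$. Hence, for all $\rho,\rho'\in\mathfrak{sl}_2$,
\begin{equation}\label{john}
\pa_{\rho'e}D_\rho f=\pa_{\rho e}D_{\rho'}f.
\end{equation}
We use the basis of $\mathfrak{sl}_2$ given by
$$\rho_0v=(3v_0,v_1,-v_2,-3v_3),\quad \rho_1v=(0,3v_0,2v_1,v_2),\quad \rho_2v=(v_1,2v_2,3v_3,0).$$
The vectors $\rho_ie$ lie in the hyperplane $v_0+v_3=0$ formed by the $\eta_p$, so \eqref{john} can be computed on this hyperplane. There, modulo the direction of $e$,
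\begin{align*}
\pa_{\rho_0e}&=3\pa_c, & D_{\rho_0}&=-a\pa_a+b\pa_b,\\
\pa_{\rho_1e}&=-\pa_b, & D_{\rho_1}&=-2b\pa_a-c\pa_b-\tfrac32a\pa_c,\\
\pa_{\rho_2e}&=\pa_a, & D_{\rho_2}&=-c\pa_a-2a\pa_b-\tfrac32b\pa_c.
\end{align*}
Thus \eqref{john} says that $f$ is killed by the three operators
$$-\pa_aD_{\rho_1}-\pa_bD_{\rho_2}=L_0,\qquad \pa_aD_{\rho_0}-3\pa_cD_{\rho_2}=L_1,\qquad -\pa_bD_{\rho_0}-3\pa_cD_{\rho_1}=L_2,$$
as required.
\end{proof}

\begin{proposition}\label{ten}
The local system $\mathcal{J}$ has rank $3$, and $h^{-1}\mathcal{J}$ and $\mathcal{F}$ have the same stalk at $p_0$. The group $N$ of Corollary~\ref{transitive} acts trivially on $\mathcal{J}$.
\end{proposition}
\begin{proof}
By Lemmas~\ref{rank} and~\ref{single}, the rank is at most $3$. Near the polynomial $(t^2-1)^2$ there are local coordinates $(r,\delta_+,\delta_-)$ on $\Cee^3$, with $r$ near $1$ and $\delta_\pm$ near $0$, such that
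$$g_m(t)=\big((t-r)^2-\delta_+\big)\big((t+r)^2-\delta_-\big).$$
Here $M$ is given by $\delta_+\delta_-\ne0$. A Pochhammer contour about the two roots near $1$ lifts to a cycle on $\Sigma_m$. Its integral is a nonzero constant times
$$J_+=\delta_+^{1/10}\int_{-1}^1(1-u^2)^{-2/5}\Big(\big(2r+u\sqrt{\delta_+}\big)^2-\delta_-\Big)^{-2/5}du.$$
The last integral is even in $\sqrt{\delta_+}$, so it is holomorphic in $(r,\delta_+,\delta_-)$, and it is nonzero at $(1,0,0)$. In the same way, the roots near $-1$ give a section $J_-$ equal to $\delta_-^{1/10}$ times a holomorphic unit. Finally, a fixed Pochhammer contour about the two pairs of roots gives a section $J_0$ which is holomorphic at $(1,0,0)$. Its value there is a nonzero multiple of $\int_{-1}^1(1-t^2)^{-4/5}\,dt$.

The sections $J_0$, $J_+$, $J_-$ transform by three different characters of the local fundamental group, so they are independent. This proves the first two statements. In this basis the meridian about $\delta_+=0$ acts by $\operatorname{diag}(1,e^{2\pi i/10},1)$, and all meridians are conjugate.
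\end{proof}

\subsection{The double integrals}

\begin{proposition}\label{double}
Let $\varphi$ be a flat local section of the dual of the local system $W_2$ on $U$. Then the function $p\mapsto\varphi([\omega_p])$ is a local section of $h^{-1}\mathcal{J}$.
\end{proposition}
\begin{proof}
These functions form a local system of holomorphic functions on the connected manifold $U$, as does $h^{-1}\mathcal{J}$. By analytic continuation it suffices to prove the inclusion at $p_0$. By Proposition~\ref{ten}, it is then enough to check the equations \eqref{system}.

Let $Y_p^0\subseteq S_p$ be the open set $w\neq0$, an unramified cover of the complement of $\ell_pQ=0$ in $\Pee^2$. The kernel of $H^2(S_p;\Cee)\to H^2(Y_p^0;\Cee)$ is spanned by the components of $S_p-Y_p^0$. These are the exceptional curves and the proper transforms of the line and the quartic, and all are stable under $\sigma$. So $W_2$ injects into $H^2(Y_p^0;\Cee)$, and we may assume that $\varphi$ is integration over a compact $2$-cycle $\gamma$ in $Y^0_p$. As $p$ varies slightly, we can move $\gamma$ without changing its image in $\Pee^2$. Thus
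$$\varphi([\omega_p])=\int_\gamma(\ell_pQ)^{-3/5}\,\Omega,$$
and we may differentiate under the integral sign. This function is homogeneous of degree $-\frac35$.

Consider the vector fields
\begin{align*}
\theta_0&=(2y^2+3xz)\,\pa_x+(2x^2+3yz)\,\pa_y+xy\,\pa_z,\\
\theta_1&=(12yz-x^2)\,\pa_x+(xy+18z^2)\,\pa_y+3xz\,\pa_z,\\
\theta_2&=(xy+18z^2)\,\pa_x+(12xz-y^2)\,\pa_y+3yz\,\pa_z.
\end{align*}
Their divergences are $6z$, $2x$ and $2y$. Using
$$Q_x=2xy^2-12x^2z+18yz^2,\quad Q_y=2x^2y-12y^2z+18xz^2,\quad Q_z=36xyz-4x^3-4y^3-108z^3,$$
one checks that $\theta_i(Q)=0$. The operator $L_i$ is obtained from the polynomial $\theta_i(\ell_p)+\Div\theta_i$ by replacing $x,y,z$ with $\pa_a,\pa_b,\frac12\pa_c$, keeping the coefficients $a,b,c$ on the left. Therefore
$$L_i\big((\ell_pQ)^{-3/5}\big)=Q^{-3/5}\Big(\tfrac{24}{25}\,\ell_p^{-13/5}\theta_i(\ell_p)-\tfrac35\,\ell_p^{-8/5}\Div\theta_i\Big)=-\tfrac35\Div\Theta_i,$$
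where $\Theta_i=\ell_p^{-8/5}Q^{-3/5}\theta_i=\theta_i/(\ell_pw^3)$. The coefficients of $\Theta_i$ are homogeneous of degree $-2$. So the contraction of $\Omega$ with $\Theta_i$ is a regular $1$-form on $Y_p^0$, and by Cartan's formula its exterior derivative is $(\Div\Theta_i)\,\Omega$. By Stokes' theorem, $L_i$ kills the integral.
\end{proof}

\section{The case of quintic surfaces}\label{section4}

\subsection{Failure of global Torelli}

\begin{theorem}\label{same}
If $p,p'\in U$ and $h(p)=h(p')$, then $S_p$ and $S_{p'}$ have the same periods.
\end{theorem}
\begin{proof}
Let $m=h(p)$. By Corollary~\ref{transitive}, there is a path in $U$ from $p$ to $p'$ whose image in $M$ is a loop belonging to $N$. Let $P\colon H^2(S_p;\Zee)\to H^2(S_{p'};\Zee)$ be parallel transport along this path.

Let $\varphi$ be a linear form on $W_2$ at $p$, and extend it flatly along the path, so that it becomes $\varphi\circ P^{-1}$ at $p'$. By Proposition~\ref{double}, its value on $[\omega]$ is given near $p$ by $J\circ h$ for some $J\in\mathcal{J}_m$. By Proposition~\ref{ten}, $J$ is unchanged by continuation around the loop. Hence
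$$\varphi(P^{-1}[\omega_{p'}])=J(m)=\varphi([\omega_p]).$$
As $\varphi$ was arbitrary, $P[\omega_p]=[\omega_{p'}]$. Since $P$ also preserves $W_1$, Lemma~\ref{hodge} shows that $P$ takes $H^{2,0}(S_p)$ to $H^{2,0}(S_{p'})$. Being a real isometry, it is an isomorphism of Hodge structures.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}{\rm(i)} and {\rm(ii)}]
An element $(\kappa,s)\in G$ multiplies $A$ by $\kappa^2$ and $B$ by $\kappa^3\operatorname{sign}(s)$. If $AB\ne0$, only six elements of $G$ preserve both $A$ and $B$. By Lemma~\ref{isom}, the $24$ points of $U$ lying over such a point $(A,B,C)\in M$ then give at least four isomorphism classes of surfaces. Together with Theorem~\ref{same}, this proves (i).

For (ii), let $p=(1,1,-\frac52)$ and $p'=\kappa\,(2,2,-\frac32)$, where $\kappa^2=-\frac13$. The corresponding lines are $x+y-5z=0$ and $2x+2y-3z=0$, and
$$h(p)=\big(-\tfrac{13}4,\,0,\,-8\big)=\big(\tfrac{39}4\kappa^2,\,0,\,-72\kappa^4\big)=h(p').$$
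The polynomial $(t^2-\frac{13}4)^2-32$ has distinct roots, so $p,p'\in U$ and Theorem~\ref{same} applies. The $G$-invariant function $ab/c^2$ equals $\frac4{25}$ at $p$ and $\frac{16}9$ at $p'$. So $S_p$ and $S_{p'}$ are not isomorphic.
\end{proof}

\begin{remark}
The number four is a Hurwitz number. The pencil spanned by $e$ and $\eta_p$ is a triple cover of $\Pee^1$ branched at the roots of $g_{h(p)}$, and there are four connected triple covers with four given simple branch points. The surface $S_p$ depends on the cover, while its periods depend only on the branch points and on the point $t=\infty$.
\end{remark}

\subsection{Infinitesimal Torelli}

\begin{proof}[Proof of Theorem~\ref{main}{\rm(iii)}]
Write $Y=Y_p$ and $F=\ell_pQ$. By Lemma~\ref{criterion}, it suffices to show that $w\colon H^1(Y;T_Y)\to H^1(Y;T_Y(1))$ is injective. Let $\mathfrak{j}=(w^4,F_x,F_y,F_z)$ be the Jacobian ideal of $Y$ and let $\mathfrak{i}$ be its saturation. There is an exact sequence
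$$0\to T_Y\to T_{\Pee^3}|Y\to\mathfrak{j}\cdot\scrO_Y(5)\to0.$$
Since $H^1(Y;\scrO_Y(k))=0$ for all $k$, the Euler sequence shows that every section of $T_{\Pee^3}(k)|Y$ is given by four forms of degree $k+1$. So the connecting homomorphisms give injections
$$(\mathfrak{i}/\mathfrak{j})_{5+k}\hookrightarrow H^1(Y;T_Y(k)),$$
compatible with multiplication. The group $H^1(Y;T_{\Pee^3}|Y)$ is the kernel of the map $H^2(\scrO_Y)\to H^2(\scrO_Y(1))^4$, which is Serre dual to the isomorphism $H^0(\scrO_Y)^4\to H^0(\scrO_Y(1))$. Hence this group is zero, and $(\mathfrak{i}/\mathfrak{j})_5\cong H^1(Y;T_Y)$.

Represent an element of $(\mathfrak{i}/\mathfrak{j})_5$ by $H=\sum_{j=0}^3w^jH_j(x,y,z)$, and suppose that $wH\in\mathfrak{j}$. Then $H_0,H_1,H_2\in(F_x,F_y,F_z)$, and so $w^3H_3\in\mathfrak{i}$. Thus the quadratic form $H_3$ lies in the saturation of $(F_x,F_y,F_z)$ and vanishes at the seven singular points of $F=0$. Four of them lie on the line $\ell_p=0$, so $\ell_p$ divides $H_3$. The quotient is a linear form vanishing at the three cusps, which are not collinear. Hence $H_3=0$ and $H\in\mathfrak{j}$.
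\end{proof}

\section{The case of I-surfaces}\label{section5}

\subsection{A family with constant periods}

\begin{proof}[Proof of Theorem~\ref{Imain}]
Let $f_\lambda=x_0^3x_1^3(x_0-x_1)^3(x_0-\lambda x_1)$, and let $Y_\lambda\subseteq\Pee(1,1,2,5)$ be the surface $z^2=y^5+f_\lambda$. Its singularities are three points of type $E_8$, lying over the triple roots of $f_\lambda$. They are fixed by $\sigma\colon y\mapsto\zeta y$, and the family is locally trivial near them. In the chart $x_0=1$, a basis of $H^{2,0}(S_\lambda)$ is given by $dx_1\wedge dy/z$ and $x_1\,dx_1\wedge dy/z$. Both forms lie in $W_1$. Since $b_2(S_\lambda)=33$, Lemma~\ref{eigen} gives $\dim W_1\le\frac14(33-24-1)=2$. Thus $H^{2,0}(S_\lambda)=W_1$, and this subspace is preserved by parallel transport along any path.

An isomorphism $S_\lambda\cong S_{\lambda'}$ induces an isomorphism between the canonical pencils of $Y_\lambda$ and $Y_{\lambda'}$. The singular members of the pencil on $Y_\lambda$ are those with $x_0/x_1=0,1,\infty,\lambda$. So $\lambda'$ is one of the at most six cross-ratios of these four points.
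\end{proof}

\subsection{Versality and infinitesimal Torelli}
Let $Y$ be as in Theorem~\ref{Iversal}. We can write its equation as $z^2=F(x_0,x_1,y)$, where $F$ is reduced and contains the monomial $y^5$. We have $\omega_Y=\scrO_Y(1)$. A \textsl{relation of degree $k$} is a triple $(\alpha,\beta,\gamma)$ of weighted homogeneous polynomials in $x_0,x_1,y$, of degrees $k+1$, $k+1$, $k+2$, such that
$$\alpha F_{x_0}+\beta F_{x_1}+\gamma F_y=0.$$
Let $\mathcal{R}$ be the vector space of relations of degree $2$.

\begin{proposition}\label{relations}
\begin{enumerate}
\item[\rm(i)] The cokernel of $\mathbb{T}^1_Y\to H^0(Y;T^1_Y)$ is dual to $\mathcal{R}$.
\item[\rm(ii)] If $Y$ has only rational double points and $S$ is its minimal resolution, then the kernel of the differential of the period map at $S$ is isomorphic to $\mathcal{R}$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) By \cite[\S1.6]{FG}, $\mathbb{T}^2_Y=\operatorname{Ext}^2(\Omega^1_Y,\scrO_Y)=0$ for every hypersurface of degree $10$ in the smooth locus of $\Pee(1,1,2,5)$. The local to global spectral sequence then identifies the cokernel with $H^2(Y;T_Y)$. By Serre duality, its dual is $\Hom(T_Y,\omega_Y)$. This equals $H^0(Y;T_Y(2))$, because the two reflexive sheaves involved agree on the smooth locus.

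Since $H^1(Y;\scrO_Y(2))=0$, the Euler sequence identifies $H^0(Y;T_Y(2))$ with the space of derivations $\theta$ of degree $2$ of the coordinate ring of $Y$, modulo multiples of the Euler derivation. For degree reasons $\theta(x_0)$, $\theta(x_1)$, $\theta(y)$ do not involve $z$. The equation $2z\,\theta(z)=\theta(F)$ then forces $\theta(z)$ to be a multiple of $z$. So each class has a unique representative with $\theta(z)=0$, and $H^0(Y;T_Y(2))\cong\mathcal{R}$.

\smallskip
\noindent (ii) Let $o$ be the base point $x_0=x_1=0$ of the canonical pencil. The Koszul complex of $x_0,x_1$ gives an exact sequence
$$0\to T_S\to\Omega^1_S\oplus\Omega^1_S\to\mathfrak{m}_o\otimes T_S\otimes K_S^{\otimes2}\to0.$$
As $H^0(S;\Omega^1_S)=0$, the kernel in question is the space of sections vanishing at $o$ in
$$H^0(S;T_S\otimes K_S^{\otimes2})=H^0(Y;T_Y(2))=\mathcal{R}.$$
If $(\alpha,\beta,\gamma)\in\mathcal{R}$, then $\alpha$ and $\beta$ have odd degree and so vanish at $o$. Since $F_y(o)\ne0$, so does $\gamma$. Thus every section vanishes at $o$.
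\end{proof}

\subsection{A bound on the Tjurina number}

\begin{proposition}\label{bound}
If $\mathcal{R}\ne0$, then $\tau\ge24$.
\end{proposition}
\begin{proof}
After dividing by a common factor, we have a relation $(\alpha,\beta,\gamma)$ of degree $k\le2$ whose entries have finitely many common zeros. Since $F_y\ne0$, $\alpha$ and $\beta$ are not both zero. Pull everything back to $\Pee^2$ by setting $y=x_2^2$. The partial derivatives of $F$ define a scheme of length $\tau$ in the smooth locus of $\Pee(1,1,2)$, and hence a scheme $Z\subseteq\Pee^2$ of length $2\tau$. Define a rank two vector bundle $E$ by the exact sequence
$$0\to E\to\scrO_{\Pee^2}(1)^2\oplus\scrO_{\Pee^2}(2)\to I_Z(10)\to0.$$
Then $c_1(E)=-6$ and $c_2(E)=65-2\tau$. The relation is a section of $E(k)$, whose zero scheme has length $c_2(E(k))$ and is contained in the scheme $\alpha=\beta=\gamma=0$.

Let $q$ be the greatest common divisor of $\alpha$ and $\beta$ in $\Cee[x_0,x_1,y]$, and let $n\le k+1$ be its degree. The length of the scheme $\alpha=\beta=\gamma=0$ is at most the sum of the lengths of $q=\gamma=0$ and $\alpha/q=\beta/q=0$. By B\'ezout's theorem,
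$$k^2-6k+65-2\tau\le n(k+2)+(k+1-n)^2.$$
If $k\le1$, this gives $60-2\tau\le6$, so $\tau\ge27$. If $k=2$ and $n\le2$, it gives $57-2\tau\le9$, so $\tau\ge24$. The case $n=3$ does not occur. Indeed, $q$ is prime to $\gamma$, so it divides $F_y$. Hence $q$ does not vanish at $x_0=x_1=0$, and its degree is even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Iversal}]
Parts (i) and (ii) follow from Propositions~\ref{relations} and~\ref{bound}. For (iii), the surface $Y_\lambda$ has $\tau=3\cdot8=24$. Both partial derivatives of $f_\lambda$ are divisible by $q=x_0^2x_1^2(x_0-x_1)^2$, and $(\pa_{x_1}f_\lambda/q,\,-\pa_{x_0}f_\lambda/q,\,0)$ is a nonzero element of $\mathcal{R}$.
\end{proof}

\begin{thebibliography}{LPW77}

\bibitem[BC04]{BC}
I.~Bauer and F.~Catanese, \emph{Symmetry and variation of Hodge structures}, Asian J. Math. \textbf{8} (2004), 363--390.

\bibitem[Bri71]{Brieskorn}
E.~Brieskorn, \emph{Singular elements of semi-simple algebraic groups}, Actes du Congr\`es International des Math\'ematiciens (Nice, 1970), Tome 2, Gauthier-Villars, Paris, 1971, pp.~279--284.

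\bibitem[BW74]{BW}
D.~M. Burns and J.~M. Wahl, \emph{Local contributions to global deformations of surfaces}, Invent. Math. \textbf{26} (1974), 67--88.

\bibitem[Cat80]{Catanese}
F.~Catanese, \emph{The moduli and the global period mapping of surfaces with $K^2=p_g=1$: a counterexample to the global Torelli problem}, Compositio Math. \textbf{41} (1980), 401--414.

\bibitem[Cha80]{Chakiris}
K.~N. Chakiris, \emph{Counterexamples to global Torelli for certain simply connected surfaces}, Bull. Amer. Math. Soc. (N.S.) \textbf{2} (1980), 297--299.

\bibitem[CT99]{CT}
J.~A. Carlson and D.~Toledo, \emph{Discriminant complements and kernels of monodromy representations}, Duke Math. J. \textbf{97} (1999), 621--648.

\bibitem[Dim19]{Dimca}
A.~Dimca, \emph{Versality, bounds of global Tjurina numbers and logarithmic vector fields along hypersurfaces with isolated singularities}, arXiv:1904.00686, 2019.

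\bibitem[DM86]{DM}
P.~Deligne and G.~D. Mostow, \emph{Monodromy of hypergeometric functions and non-lattice integral monodromy}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{63} (1986), 5--89.

\bibitem[Don83]{Donagi}
R.~Donagi, \emph{Generic Torelli for projective hypersurfaces}, Compositio Math. \textbf{50} (1983), 325--353.

\bibitem[dPW00]{dPW}
A.~A. du~Plessis and C.~T.~C. Wall, \emph{Singular hypersurfaces, versality, and Gorenstein algebras}, J. Algebraic Geom. \textbf{9} (2000), 309--322.

\bibitem[EM13]{EM}
P.~Eyssidieux and D.~M\'egy, \emph{Sur l'application des p\'eriodes d'une variation de structure de Hodge attach\'ee aux familles d'hypersurfaces \`a singularit\'es simples}, arXiv:1305.3780, 2013.

\bibitem[FG24]{FG}
R.~Friedman and P.~Griffiths, \emph{Deformations of I-surfaces with elliptic singularities}, arXiv preprint, 2024.

\bibitem[FPR17]{FPR}
M.~Franciosi, R.~Pardini, and S.~Rollenske, \emph{Gorenstein stable surfaces with $K_X^2=1$ and $p_g>0$}, Math. Nachr. \textbf{290} (2017), 794--814.

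\bibitem[Gri70]{Griffiths}
P.~A. Griffiths, \emph{Periods of integrals on algebraic manifolds: summary of main results and discussion of open problems}, Bull. Amer. Math. Soc. \textbf{76} (1970), 228--296.

\bibitem[Hor75]{Horikawa}
E.~Horikawa, \emph{On deformations of quintic surfaces}, Invent. Math. \textbf{31} (1975), 43--85.

\bibitem[Joh38]{John}
F.~John, \emph{The ultrahyperbolic differential equation with four independent variables}, Duke Math. J. \textbf{4} (1938), 300--322.

\bibitem[Klo04]{Kloosterman}
R.~Kloosterman, \emph{Extremal elliptic surfaces and infinitesimal Torelli}, Michigan Math. J. \textbf{52} (2004), 141--161.

\bibitem[KT26]{KT}
H.~Kim and A.~Tenie, \emph{Generic Torelli for one-nodal hypersurfaces}, arXiv:2612.27448, 2026.

\bibitem[LPW77]{LPW}
D.~Lieberman, C.~Peters, and R.~Wilsker, \emph{A theorem of local-Torelli type}, Math. Ann. \textbf{231} (1977), 39--45.

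\bibitem[Mos88]{Mostow}
G.~D. Mostow, \emph{On discontinuous action of monodromy groups on the complex $n$-ball}, J. Amer. Math. Soc. \textbf{1} (1988), 555--586.

\bibitem[PZ17]{PZ}
G.~Pearlstein and Z.~Zhang, \emph{A generic global Torelli theorem for certain Horikawa surfaces}, arXiv:1702.06204, 2017.

\bibitem[Sau90]{Sauter}
J.~K. Sauter, \emph{Isomorphisms among monodromy groups and applications to lattices in $PU(1,2)$}, Pacific J. Math. \textbf{146} (1990), 331--384.

\bibitem[Shi72]{Shintani}
T.~Shintani, \emph{On Dirichlet series whose coefficients are class numbers of integral binary cubic forms}, J. Math. Soc. Japan \textbf{24} (1972), 132--188.

\bibitem[Tod81]{Todorov}
A.~N. Todorov, \emph{A construction of surfaces with $p_g=1$, $q=0$ and $2\le(K^2)\le8$. Counterexamples of the global Torelli theorem}, Invent. Math. \textbf{63} (1981), 287--304.

\bibitem[Usu78]{Usui}
S.~Usui, \emph{Local Torelli theorem for some non-singular weighted complete intersections}, Proceedings of the International Symposium on Algebraic Geometry (Kyoto, 1977), Kinokuniya, Tokyo, 1978, pp.~723--734.

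\end{thebibliography}

\end{document}
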